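# EXACT CONSERVATIVENESS OF HOTELLING'S $T^2$ TEST UNDER SYMMETRY IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

> Under orthant symmetry, the tail of Hotelling's statistic is known to be at most $2e^3/9$ times the $\chi^2_d$ tail. We show that in high dimensions the factor can be dropped. The ordinary $\chi^2_d$ test has size at most $\alpha$ for every symmetric sample of any size, at every level $\alpha\le\frac12-C_1d^{-1/2}$, where $C_1$ is an absolute constant. The gap $d^{-1/2}$ is of the right order. A comparison with constant one also holds for general nonnegative quadratic forms in random signs, over a wide range of thresholds. It gives finite-sample validity of the Gaussian multiplier test for a mean in Hilbert space.

## 1. Introduction

Let $T^2$ be Hotelling's statistic for $n$ observations in $\mathbb R^d$, and put $R^2=T^2/(1+T^2)$. Efron (1969) and Eaton and Efron (1970) showed that, under orthant symmetry alone, the moments of $nR^2$ do not exceed those of $\chi^2_d$. Building on Eaton (1974), Pinelis (1994) obtained the tail bound
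$$\mathbf P(nR^2\ge t)\le c_*\,\mathbf P(\chi^2_d\ge t),\qquad c_*=2e^3/9 .\tag{1.1}$$
For $d=1$, Bentkus and Dzindzalieta (2015) found the best constant, $3.178\ldots$, and Pinelis (2012) showed that it may be replaced by $1+o(1)$ as $t\to\infty$. Chasapis, Liu and Tkocz (2021) proved a comparison with a large constant for all nonnegative forms of rank two.

These results leave open the underlying question: is the $\chi^2_d$ test itself conservative? To guarantee size $0.05$ by (1.1), one has to test at nominal level $0.011$, however large $d$ is.

Our main result is that, for absolute constants $d_0$ and $C$,
$$\mathbf P(nR^2\ge t)\le \mathbf P(\chi^2_d\ge t)\qquad\text{for all } d\ge d_0,\ t\ge d+C.\tag{1.2}$$
Nothing is assumed about $n$, moments, homogeneity or leverages. The right-hand side is approached as $n\to\infty$, so (1.2) solves the extremal problem exactly. The inequality is false for $d=1$ at every $t>0$, and false at $t=d+4$ for all large even $d$.

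We know of no published comparison of this kind with constant one. The closest results are the $O(1/n)$ bounds for quadratic forms of Bentkus and Götze (1997) and Götze and Zaitsev (2014); for effective-dimension bounds see Naumov et al. (2026). They control an additive error of unknown sign.

The reason for (1.2) is as follows. Random signs give the statistic a smaller variance than normal variables do, which lowers its tail. Discreteness may raise the tail. Both effects are proportional to the mean leverage, and the first wins once $t-d$ exceeds a constant. The proof has to establish this for arbitrarily small leverages and arbitrarily remote tails. It uses the multiplicative inequality of Bentkus and Götze, for which we give a dimension-free proof by a supermartingale argument.

Our constants are not made explicit, and we do not treat $1<d<d_0$.

Section 2 recalls the definitions. Section 3 states the comparison theorems, and Section 4 the estimates behind them. Section 5 gives the statistical consequences. The longer proofs are in Section 6, the Appendix.

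## 2. Hotelling's statistic and orthant symmetry

Throughout, $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^T$ consists of independent fair signs, and $g$ is a standard normal vector.

Let $X$ be the $n\times d$ matrix with rows $X_1,\dots,X_n$, and let $P$ be the orthoprojector onto its column space. As in Eaton and Efron (1970) and Pinelis (1994), put
$$nR^2=\mathbf 1^TP\mathbf 1,\qquad T^2=R^2/(1-R^2),\qquad \mathbf 1=(1,\dots,1)^T.$$
The sample is *orthant symmetric* if it has the same distribution as $(\varepsilon_1X_1,\dots,\varepsilon_nX_n)$, with $\varepsilon$ independent of $X$. Independent symmetric observations are an example. Changing the signs of rows conjugates $P$ by the diagonal matrix of those signs. Hence, under orthant symmetry,
$$nR^2\overset{D}{=}\varepsilon^TP\varepsilon .\tag{2.1}$$

## 3. Comparison of quadratic forms with constant one

**Theorem 3.1.** There are absolute constants $d_0$ and $C$ such that, for every orthoprojector $P$ of rank $d\ge d_0$,
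$$\mathbf P(\varepsilon^TP\varepsilon\ge t)\le\mathbf P(\chi^2_d\ge t),\qquad t\ge d+C.$$

**Theorem 3.2.** There is an absolute constant $C$ such that, for every nonnegative definite matrix $A\ne0$ with operator norm $\|A\|$,
$$\mathbf P(\varepsilon^TA\varepsilon\ge t)\le\mathbf P(g^TAg\ge t),\qquad C\|A\|\le t-\operatorname{tr}A\le\frac{\operatorname{tr}A^2}{3\|A\|}.$$

Proofs. See Appendix.

We do not know whether the upper restriction on $t$ in Theorem 3.2 is needed when $\operatorname{tr}A^2/\|A\|^2$ is large.

**Remark 3.3.** Necessarily $C>4$. Let $d$ be even, and let $P$ consist of $d$ diagonal $2\times2$ blocks with all entries $\frac12$. Then $\varepsilon^TP\varepsilon$ is twice a binomial$(d,\frac12)$ variable. As $d\to\infty$,
$$\mathbf P(\varepsilon^TP\varepsilon\ge d+4)=\frac12-\frac{3/\sqrt2+o(1)}{\sqrt{\pi d}},\qquad \mathbf P(\chi^2_d\ge d+4)=\frac12-\frac{7/3+o(1)}{\sqrt{\pi d}},$$
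and $3/\sqrt2<7/3$.

**Remark 3.4.** Some restriction on $d$ is necessary. Let $d=1$, $P=\mathbf 1\mathbf 1^T/n$ and $t>0$. Choose even $n\to\infty$ so that $\sqrt{tn}$ lies within $o(1)$ below an even integer. By Esseen's expansion for lattice sums, the tail of $\varepsilon^TP\varepsilon$ at $t$ exceeds that of $\chi^2_1$ by a term of order $n^{-1/2}$.

## 4. Estimates for the Laplace transform

Let $A=(a_{jk})\ge0$ and $\|A\|=1$. Sums and products over $a$ run over the eigenvalues of $A$. Put
$$Q=\tfrac12\varepsilon^TA\varepsilon,\quad Q_0=\tfrac12g^TAg,\quad m=\tfrac12\operatorname{tr}A,\quad r=\operatorname{tr}A^2,\quad L=\sum_j a_{jj}^2,\quad\delta=L/r .$$
For $z=\lambda+i\xi$ with $0\le\lambda<1$, put
$$\phi(z)=\mathbf Ee^{zQ},\qquad \phi_0(z)=\mathbf Ee^{zQ_0}=\prod_a(1-za)^{-1/2},\qquad W=\phi/\phi_0,$$
$$s=\frac\lambda{1-\lambda},\quad\mu=\lambda(1-\lambda),\quad\Lambda=s^2L,\quad\xi_1=\delta^{-1/12},\quad\mathcal E(\xi)=\Big(1+\frac{\xi^2}{(1-\lambda)^2}\Big)^{-cr}.$$

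The letters $K$ and $c$ denote large and small positive absolute constants, which may change from line to line. We fix a small absolute constant $\delta_0\le\frac1{10}$, and assume that $r$ exceeds a large absolute constant. Two situations occur:

(I) $0\le\lambda\le\frac13$ and $\delta\le\delta_0$;

(II) $\frac13\le\lambda<1$ and $A$ is an orthoprojector.

Since $1+\xi^2a^2\ge(1+\xi^2)^{a^2}$, we always have
$$|\phi_0(z)|\le\phi_0(\lambda)(1+\xi^2)^{-r/4}.\tag{4.1}$$
In both situations, also $|\phi_0(z)|\le\phi_0(\lambda)\mathcal E(\xi)$.

**Proposition 4.1.** Let $\lambda>0$. In situations (I) and (II):

(a) $|W(\zeta)|\le1$ for $|\zeta-\lambda|\le c\mu$;

(b) $|\phi(z)|\le\phi_0(\lambda)\mathcal E(\xi)$ for $|\xi|\le\frac1{10}$;

(c) $1-W(\lambda)\ge c\min(1,\Lambda)$, and $W(\lambda)\to0$ uniformly as $\Lambda\to\infty$.

Moreover, for $\lambda\le\frac13$ and any $\delta$,

(d) $W(\lambda)\le e^{-c\lambda^2L}$.

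**Proposition 4.2.** In situation (I),
$$|\phi(z)-\phi_0(z)|\le K(1+\xi^2)^2\frac{|z|^2L}{(1-\lambda)^2}\,\phi_0(\lambda)\mathcal E(\xi),\qquad|\xi|\le\xi_1.$$
The same holds in situation (II) if $\Lambda\le\Lambda_0$ and $r$ is large enough in terms of $\Lambda_0$.

**Proposition 4.3.** Let $\delta\le\delta_0$ and $0\le\lambda<1$. For $\xi_2=c/\delta$ with a suitable $c$,
$$\int_{\xi_1\le|\xi|\le\xi_2}\big(|\phi(z)|+|\phi_0(z)|\big)\frac{d\xi}{|\xi|}\le K\phi_0(\lambda)\Big(\frac\delta r+e^{-1/(20s\delta)}\log\frac1\delta\Big).$$
The last term is absent when $\lambda=0$.

Proofs. See Appendix.

## 5. The size of the tests

**Theorem 5.1.** If $d\ge d_0$ and $t\ge d+C$, then
$$\sup\mathbf P(nR^2\ge t)=\mathbf P(\chi^2_d\ge t),$$
where the supremum is over all $n$ and all orthant symmetric samples in $\mathbb R^d$.

Proof. Use (2.1) and condition on $P$. If $P$ has rank $k\le d$, apply Theorem 3.1 to $P\oplus I_{d-k}$, whose quadratic form is at least as large. The reverse inequality follows from normal samples with $n\to\infty$.

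**Corollary 5.2.** There is an absolute constant $C_1$ such that, for all $n$, $d$ and $0<\alpha\le\frac12-C_1d^{-1/2}$, the test comparing $nR^2$ with the upper $\alpha$-quantile of $\chi^2_d$ has size at most $\alpha$ under orthant symmetry.

Proof. By the Berry–Esseen theorem, $\mathbf P(\chi^2_d\ge d+C)\ge\frac12-C_1d^{-1/2}$. Take also $C_1\ge\sqrt{d_0}$.

**Theorem 5.3.** Let $X_1,\dots,X_n$ be an orthant symmetric sample in a Hilbert space, with Gram matrix $G\neq0$. Put $r=\operatorname{tr}G^2/\|G\|^2$, and let $q_\alpha$ be the upper $\alpha$-quantile of $g^TGg$ given the data. Then, for an absolute constant $C_1$ and every $\alpha\in(0,1)$,
$$\mathbf P\Big(\Big\|\sum_j X_j\Big\|^2\ge q_\alpha,\ \ e^{-r/48}\le\alpha\le\tfrac12-C_1r^{-1/2}\Big)\le\alpha .$$

Proof. Changes of signs do not alter the spectrum of $G$, on which $r$ and $q_\alpha$ depend. So we may fix $G$, assume $\|G\|=1$, and replace $\|\sum X_j\|^2$ by $\varepsilon^TG\varepsilon$. The upper bound on $\alpha$ gives $q_\alpha\ge\operatorname{tr}G+C$, by the Berry–Esseen theorem. Chernoff's bound gives $\mathbf P(g^TGg\ge\operatorname{tr}G+r/3)\le e^{-r/48}$, so $q_\alpha\le\operatorname{tr}G+r/3$. Apply Theorem 3.2.

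## 6. Appendix

We use four published results.

(A) *Gaussian Hölder inequality* (Chen, Dafnis and Paouris (2015), Theorem 1), a form of the Brascamp–Lieb inequality. Let $Y$ be centered normal with covariance $\Sigma\le\rho I$, and put $c_j=\Sigma_{jj}/\rho$. Then $\mathbf E\prod f_j(Y_j)\le\prod(\mathbf Ef_j(Y_j)^{1/c_j})^{c_j}$ for $f_j\ge0$.

(B) *Carbery and Wright (2001).* If $U\ge0$ is a nonzero polynomial of degree 4 in a normal vector, then $\mathbf P(U\le\theta\,\mathbf EU)\le K\theta^{1/4}$.

(C) *Shao and Zhang (2019).* If $B\ne0$ is symmetric with zero diagonal, the standardized $\varepsilon^TB\varepsilon$ is within Kolmogorov distance $K(\operatorname{tr}B^4)^{1/2}/\operatorname{tr}B^2$ of $N(0,1)$.

(D) *Esseen's inequality* (Petrov (1975), Chapter V). Let $F_1$ be a distribution function, and $F_2$ a differentiable function of bounded variation with the same limits at $\pm\infty$. If $f_1,f_2$ are their Fourier–Stieltjes transforms, then
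$$\sup|F_1-F_2|\le K\int_{-\Xi}^{\Xi}|f_1-f_2|\frac{d\xi}{|\xi|}+\frac K\Xi\sup|F_2'|,\qquad \Xi>0.$$

Put
$$w(u)=e^{-u^2/2}\cosh u,\qquad\psi(x)=\tfrac12x^2-\log\cosh x,\qquad F(y)=\exp\min(\tfrac12y^2,2y^4).$$
For real $x$ we have $w(x)=e^{-\psi(x)}$ and $\psi(x)\ge c\min(x^4,x^2)$.

**Lemma 6.1.** For $u=x+iy$,
$$|w(u)|\le e^{-\psi(x)/2}F(y),\qquad|w(u)-1|\le K|u|^4F(y).$$
Also, $|w(u)|\le1$ if $|\arg u^2|\le\pi/4$.

Proof. Since $|\cosh u|^2=\cosh^2x-\sin^2y$,
$$\log|w(u)|\le-\psi(x)+\tfrac12\Big(y^2-\frac{\sin^2y}{\cosh^2x}\Big)\le-\psi(x)+\tfrac16y^4+\tfrac12y^2\tanh^2x .$$
Differentiation shows that $\psi(x)\ge\frac1{12}\tanh^4x$, so the last term is at most $\frac12\psi(x)+\frac32y^4$. The two displayed bounds give the first inequality. The second follows from it when $|u|\ge1$, and from Taylor's formula when $|u|\le1$.

Finally, $w(u)=\prod_{k\ge1}(1+\zeta_k)e^{-\zeta_k}$ with $\zeta_k=u^2/(\pi(k-\frac12))^2$. If $|\operatorname{Im}\zeta|\le\operatorname{Re}\zeta=v$, then $|1+\zeta|^2\le1+2v+2v^2\le e^{2v}$.

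**Lemma 6.2.** Let $\ell$ be a complex linear image of $g$. Suppose that $\operatorname{Im}\ell$ has covariance $\Sigma\le\rho I$, and put $D=\sum\Sigma_{jj}^2$. If $\rho\ge\frac14$, $p\ge1$ and $p\rho<1$, then
$$\mathbf E\prod F(\operatorname{Im}\ell_j)^p\le\exp\big(K(1-p\rho)^{-3/2}D\big).\tag{6.1}$$
If $\frac12\le\rho<1$, then
$$\mathbf E\Big|\prod w(\ell_j)-1\Big|\le\frac{K}{(1-\rho)^2}\sum\big(\mathbf E|\ell_j|^2\big)^2\,\exp\big(K(1-\rho)^{-3/2}D\big).\tag{6.2}$$

Proof. Apply (A). With $Z\sim N(0,1)$, the $j$th expectation is at most $\mathbf E\exp\min(p\rho Z^2/2,\,2c_jZ^4)$. The event $8c_jZ^2\le1$ contributes at most $1+2c_j\mathbf EZ^4e^{Z^2/4}$. Its complement contributes at most
$$8c_j\mathbf EZ^2e^{p\rho Z^2/2}=8c_j(1-p\rho)^{-3/2}.$$
This proves (6.1).

By telescoping and Lemma 6.1,
$$\Big|\prod w(\ell_j)-1\Big|\le K\sum|\ell_j|^4\prod F(\operatorname{Im}\ell_k).$$
Use Hölder's inequality with $p=\frac{1+\rho}{2\rho}$ and $q=\frac{1+\rho}{1-\rho}$. The $L_q$ norm of $|\ell_j|^4$ is at most $Kq^2(\mathbf E|\ell_j|^2)^2$, and (6.2) follows.

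**Proof of Propositions 4.1 and 4.2.**

*Real arguments.* We use the Hubbard–Stratonovich formula $e^{\lambda Q}=\mathbf E_he^{\langle h,\varepsilon\rangle}$, where $h\sim N(0,\lambda A)$. Tilting the law of $h$ by $e^{|h|^2/2}$ gives
$$\phi(z)=\phi_0(\lambda)\,\mathbf E\Big[f_h(\xi)\prod w(h_j)\Big],\qquad h\sim N\big(0,\lambda A(I-\lambda A)^{-1}\big).\tag{6.3}$$
Here $f_h$ is the characteristic function of $Q$ when the signs are independent with means $\tanh h_j$.

In particular, $W(\lambda)=\mathbf E\exp(-\sum\psi(h_j))$. In both situations, $U=\sum h_j^4$ has mean of order $\Lambda$. Also $\sum\psi(h_j)\ge c\min(U,\sqrt U)$, because $h_j^2\le\sqrt U$. Now (B) gives (c).

*The case $\operatorname{Re}z\le\frac12$.* Put $\varsigma(a)=za/(1-za)$ and $\ell=\sqrt{\varsigma}(A)\,g$, with any choice of square roots. We have $\operatorname{Re}(1+\varsigma)>0$. Integration in an eigenbasis of $A$ gives
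$$\mathbf E\exp\Big(\sum x_j\ell_j-\tfrac12\sum\ell_j^2\Big)=\frac{e^{zx^TAx/2}}{\phi_0(z)},\qquad x\in\mathbb R^n.$$
Averaging over $x=\varepsilon$, we get $W(z)=\mathbf E\prod w(\ell_j)$.

The covariances $\Sigma'$ of $\operatorname{Re}\ell$ and $\Sigma$ of $\operatorname{Im}\ell$ are $\frac12(|\varsigma|\pm\operatorname{Re}\varsigma)(A)$. Here
$$|\varsigma|\le\min(1,2|z|a),\qquad \varsigma=\frac{\lambda a-|z|^2a^2+i\xi a}{|1-za|^2},\qquad\operatorname{Re}\varsigma\ge-1+\frac1{2(1+\xi^2)}.$$
Therefore
$$\Sigma\le4|\xi|A,\qquad\Sigma\le\Big(1-\frac1{4(1+\xi^2)}\Big)I,\qquad\mathbf E|\ell_j|^2\le2|z|a_{jj}.$$
By Lemma 6.2, with $J=K(1+\xi^2)^{3/2}\xi^2L$,
$$|W(z)|\le e^J,\qquad|W(z)-1|\le K(1+\xi^2)^2|z|^2L\,e^J.$$
If $|\xi|\le\xi_1$ and $\delta\le\delta_0$, then
$$J\le K(1+\xi^2)^{5/2}\delta\,r\log(1+\xi^2)\le\tfrac r8\log(1+\xi^2).$$
Together with (4.1), this proves (b) and Proposition 4.2 in situation (I).

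Next let $|\xi|\le\min(\lambda,\frac1{16})$. Then $\lambda A/4\le\Sigma'\le I$ and $\Sigma\le I/4$. For $0<v\le1$ we have $\mathbf Ee^{-\psi(\sqrt vZ)/v}\le1-cv$. So (A) gives $\mathbf E\exp(-\sum\psi(\operatorname{Re}\ell_j))\le e^{-c\lambda^2L}$. By Lemma 6.1, the Cauchy–Schwarz inequality and (6.1) with $p=2$,
$$|W(z)|\le\exp(-c\lambda^2L+K\xi^2L).$$
This proves (d), and also (a) in situation (I).

*Situation (II).* Write $A=VV^T$ with $V^TV=I_r$, and let $u$ be standard normal in $\mathbb R^r$. Let $\nu\in\mathbb C$ be such that $\operatorname{Re}(\nu^2/z)>0$ and $\beta=\nu^2(1-z)/z$ has real part 1. For $y\in\mathbb R^r$,
$$e^{z|y|^2/2}=\Big(\frac{\nu^2}{2\pi z}\Big)^{r/2}\int e^{\nu\langle v,y\rangle-\nu^2|v|^2/(2z)}\,dv .$$
Averaging over $y=V^T\varepsilon$ gives, with $\ell=\nu Vu$,
$$\phi(z)=(\nu^2/z)^{r/2}\,\mathbf E\Big[e^{(1-\beta)|u|^2/2}\prod w(\ell_j)\Big].$$
The same expression with $w\equiv1$ equals $\phi_0(z)$. The exponential factor has modulus 1. Hence, with $\Gamma=|\beta|(1-\lambda)/|1-z|$,
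$$|\phi(z)|\le\phi_0(\lambda)\Gamma^{r/2}\,\mathbf E\prod|w(\ell_j)|,\qquad|\phi(z)-\phi_0(z)|\le\phi_0(\lambda)\Gamma^{r/2}\,\mathbf E\Big|\prod w(\ell_j)-1\Big|.\tag{6.4}$$
We make three choices of $\nu$.

1. Take $\beta=1$, so that $\nu^2=z/(1-z)$. On the disc in (a) we have $|\arg\nu^2|\le\pi/4$, and Lemma 6.1 gives (a).

2. Let $0\le\xi\le\frac1{10}$; negative $\xi$ follow by conjugation. Put $\theta_1=-\arg(1-z)$ and $\theta_2=\arg z<\pi/8$. Take $\arg\beta=-\theta$, where $\theta=(\theta_1+\theta_2-\pi/4)_+\le\frac34\theta_1$. Then $0\le\arg\nu^2\le\pi/4$, so $|w(\ell_j)|\le1$. Since $\log\cos$ is concave,
$$\Gamma=\frac{\cos\theta_1}{\cos\theta}\le(\cos\theta_1)^{1/4}=\Big(1+\frac{\xi^2}{(1-\lambda)^2}\Big)^{-1/8}.$$
This proves (b). Also $|\nu|^2\le K/(1-\lambda)$ and $|\prod w(\ell_j)-1|\le K\sum|\ell_j|^4$, which proves Proposition 4.2 for these $\xi$.

3. Let $\frac1{10}\le|\xi|\le\xi_1$, and take $\nu=z/\sqrt{\mu+\xi^2}$. Then $|\nu|\le K$, and
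$$\Gamma^{-2}=1+\frac{\xi^2\big(\xi^2+(1-\lambda)(3\lambda-1)\big)}{(1-\lambda)^2|z|^2}\ge1+\frac{c\,\xi^2}{(1-\lambda)^2}.$$
Now $\Sigma=\xi^2A/(\mu+\xi^2)$, so (6.2) applies with $(1-\rho)^{-1}\le K\xi^2/(1-\lambda)$. Its exponent is at most
$$K|\xi|^3(1-\lambda)^{-3/2}L\le K\Lambda_0^{3/4}|\xi|^3L^{1/4}\le K\Lambda_0^{3/4}r^{1/4}.$$
For large $r$, the exponential factor is therefore at most $\Gamma^{-r/4}$. Then (6.4) completes the proof.

The next lemma is the dimension-free estimate needed at high frequencies.

**Lemma 6.3.** Let $B=(b_{jk})$ be the block of $A$ with rows $S_1$ and columns $S_2$, and let $a_{jj}\le\Delta$ on $S_1\cup S_2$. Suppose that $N=(\sum b_{jk}^2)^{1/2}$ is large. Let $x$ and $y$ be independent vectors whose coordinates are independent, with characteristic function $e^{-\kappa(1-\cos v)}$, where $\kappa>0$ is an absolute constant. Then
$$\mathbf Ee^{i\tau x^TBy}\le\big[K(\tau^{-1}+\tau\Delta)\big]^{2N},\qquad\tau>0.$$

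Proof. We may assume that $\tau\Delta\le1$. Let $y(t)$ be a continuous-time simple random walk started at 0, with each coordinate jumping at rate 1. Put $\theta(t)=\tau By(t)$ and $Y=\sum_j(1-\cos\theta_j)$. We must bound $\mathbf Ee^{-\kappa Y(t)}$ at $t=\kappa$. This expectation equals
$$\mathbf E\exp\Big(-t\sum_k\big(1-\cos\tau(B^Tx)_k\big)\Big),$$
so it decreases in $t$. It suffices to bound it at $t_0=\min(\kappa,1/(\tau^2\Delta))$.

A jump of coordinate $k$ changes $Y$ by $\pm p_k+q_k$, where
$$p_k=\sum_j\sin\theta_j\,\sin\tau b_{jk},\qquad q_k=\sum_j\cos\theta_j\,(1-\cos\tau b_{jk}).$$
We have $|b_{jk}|\le\Delta$. Since $A^2\le A$, every row and column of $B$ has squared length at most $\Delta$. By Schur's inequality, the $l$th entrywise power of $B$ has norm at most $\Delta^{l-1}$. So the matrix $(\sin\tau b_{jk})$ has norm at most $\sinh(\tau\Delta)/\Delta\le2\tau$. Consequently
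$$p_k^2\le2\tau^2\Delta Y,\qquad\sum p_k^2\le8\tau^2Y,\qquad|q_k|\le\tfrac12\tau^2\Delta,$$
$$\sum q_k^2\le\tfrac14\tau^4\Delta N^2,\qquad\sum q_k\ge\tau^2\big(\tfrac25N^2-\tfrac12\Delta Y\big).$$

Put
$$b_0=N/\kappa+4N^2\tau^2\Delta,\qquad b=b_0+\tfrac14\tau^2N^2(t_0-t),\qquad G=(b+Y)^{-N}.$$
Each jump changes $b+Y$ by a relative amount at most $1/(2N)$. For $|v|\le1/(2N)$ we have $(1+v)^{-N}\le1-Nv+KN^2v^2$. Thus, with $\mathcal L$ the generator of the walk,
$$(\partial_t+\mathcal L)G\le\frac{N\tau^2G}{b+Y}\Big(\tfrac14N^2-\tfrac25N^2+\tfrac12\Delta Y+KN\Big)\le\frac{N\tau^2G}{b+Y}\Big(\tfrac12\Delta Y-\tfrac1{10}N^2\Big).$$
The right-hand side is nonpositive if $Y\le N^2/(5\Delta)$. Otherwise it is at most $N\tau^2\Delta(5\Delta/N^2)^N$. By Dynkin's formula,
$$\mathbf E(b_0+Y(t_0))^{-N}\le(\tfrac14\tau^2N^2t_0)^{-N}+N(5\Delta/N^2)^N\le\big[K(\tau^{-2}+\Delta)/N^2\big]^N .$$
Finally, $e^{-\kappa Y}\le b_0^N(b_0+Y)^{-N}$ and $b_0\le KN^2(1+\tau^2\Delta)$. The lemma follows.

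**Proof of Proposition 4.3.** The bound for $\phi_0$ follows from (4.1). For $\phi$, formula (6.3) gives $|\phi(z)|\le\phi_0(\lambda)\mathbf E|f_h(\xi)|$.

*Choice of a block.* Put $u_j=(A^2)_{jj}\le a_{jj}$. Then $\sum u_j=r$ and $\sum u_ja_{jj}\le L$. So the indices with $a_{jj}>\Delta=10\delta$ have total weight $\sum u_j\le r/10$.

For every other index, $\operatorname{Var}h_j\le s\Delta$. By Markov's inequality, outside an event of probability $20e^{-1/(20s\delta)}$, those among them with $|h_j|>1$ also have total weight at most $r/10$. The exceptional event accounts for the last term in the proposition.

Fix $h$ outside this event, and write $f=f_h$. The set $S=\{j:a_{jj}\le\Delta,\ |h_j|\le1\}$ satisfies
$$\sum_{j,k\in S,\ j\ne k}a_{jk}^2\ge r-\tfrac25r-L\ge\tfrac12r.$$
Averaging over all splittings $S=S_1\cup S_2$, we find one whose block $B$ has $N^2\ge r/8$.

*The multiplicative inequality.* This step and the next follow the method of Bentkus and Götze (1997). Write
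$$f(\xi)\overline{f(\xi')}=\mathbf Ee^{i\xi Q(X)-i\xi'Q(X')},$$
where $X$ and $X'$ are independent copies of the biased sign vector. Let $\kappa=(1+e^2)^{-2}$. For $j\in S$, the pair $(X_j,X_j')$ takes each of the values $\pm(1,1)$ with probability at least $\kappa$. So we may declare each $j\in S$ active independently with probability $2\kappa$, in such a way that at an active index $X_j=X_j'$ is a fair sign.

Condition on the active set and on all inactive coordinates. Let $v_1$ and $v_2$ be the active signs in $S_1$ and $S_2$, extended by zeros. With $\tau=\xi-\xi'$, the phase has the form
$$\tau v_1^TBv_2+g_1(v_1)+g_2(v_2).$$
Apply the Cauchy–Schwarz inequality twice, and then Jensen's inequality for the conditioning. This gives
$$|f(\xi)f(\xi')|^4\le\mathbf Ee^{4i\tau x^TBy},$$
where the coordinates of $x$ and $y$ are independent with characteristic function $1-\kappa(1-\cos v)$. This function lies in $[0,e^{-\kappa(1-\cos v)}]$. Hence the expectation only grows when $x$, and then $y$, is replaced by the vector in Lemma 6.3. With $M=\sqrt r/6$ and some absolute $K_0\ge1$, we obtain
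$$|f(\xi)f(\xi')|\le\big[K_0(|\tau|^{-1}+|\tau|\delta)\big]^M.\tag{6.5}$$

*Integration.* Take $\xi_2=1/(4K_0\delta)$, and require $K_0\delta_0^{1/24}\le\frac18$. By (6.5) with $\xi'=0$, we have $|f|\le2^{-M}$ on $[\xi_1,\xi_2]$. For $0<\eta\le2^{-M}$, put
$$E_\eta=\{\xi\in[\xi_1,\xi_2]:|f(\xi)|>\eta\},\qquad\gamma=\eta^{2/M}/(2K_0).$$
By (6.5), the distance between any two points of $E_\eta\cup\{0\}$ is either less than $1/\gamma$ or greater than $\gamma/\delta$.

Suppose that $\gamma\ge1/\xi_1$. Then $E_\eta\subset(\gamma/\delta,\xi_2]$. This range is covered by at most $1/\gamma$ intervals of length $\gamma/\delta$, and each of them meets $E_\eta$ in measure at most $1/\gamma$. Thus
$$\int_{E_\eta}\frac{d\xi}\xi\le\delta\gamma^{-3}\le K\delta\eta^{-6/M}.$$
If $\gamma<1/\xi_1$, then $\eta<2^{-M}\delta^{M/48}$, and we use the trivial bound $\log\xi_2$. Integration over $\eta$ gives
$$\int_{\xi_1}^{\xi_2}|f(\xi)|\frac{d\xi}\xi\le K\delta\,2^{-M}\le K\delta/r .$$
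Negative $\xi$ follow by conjugation, and the proposition is proved.

The last lemma is a smoothing inequality by band-limited majorants, in the manner of Vaaler (1985).

**Lemma 6.4.** If $0<\lambda<1$, $\Xi\ge\lambda/10$ and $\omega\ge0$, then
$$\mathbf P(Q\ge t)\le\omega\,\mathbf P(Q_0\ge t)+Ke^{-\lambda t}\Big(\int_{-\Xi}^{\Xi}|\phi(z)-\omega\phi_0(z)|\frac{d\xi}{|z|}+\frac\omega\Xi\int_{\mathbb R}|\phi_0(z)|\,d\xi\Big).$$

Proof. The function $k(y)=e^{-\lambda y}I\{y\ge0\}$ has total variation 2 and Fourier transform $1/z$. Fix a probability density $k_1$ whose Fourier transform is smooth and supported in $[-1,1]$. Let $k_2$ be its convolution with the Cauchy density, so that $k_2(y)\ge c/(1+y^2)$. Then
$$k(y)\le\tilde k(y)=\int k(y-v/\Xi)\,k_1(v)\,dv+K\int k_2(\Xi(y-v))\,|dk|(v).$$
The Fourier transform of $\tilde k$ vanishes outside $[-\Xi,\Xi]$, and differs from $1/z$ by at most $K/\Xi$ everywhere. Apply Fourier inversion to
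$$e^{\lambda t}\mathbf P(Q\ge t)\le\mathbf Ee^{\lambda Q}\tilde k(Q-t),\qquad e^{\lambda t}\mathbf P(Q_0\ge t)=\mathbf Ee^{\lambda Q_0}k(Q_0-t),$$
and subtract $\omega$ times the second expression from the first.

**Proof of Theorems 3.1 and 3.2.** Normalize $\|A\|=1$, and replace $t$ by $2t$. We must show that $\mathbf P(Q\ge t)\le\mathbf P(Q_0\ge t)$, where $y=t-m\ge C/2$. In both theorems $r$ is as large as we wish; in Theorem 3.2 this is because $r\ge3C$.

Define $\lambda\in(0,1)$ by $t=\frac12\sum_a a/(1-\lambda a)$. Then
$$y=\frac\lambda2\sum_a\frac{a^2}{1-\lambda a}\ge\frac{\lambda r}2.$$
So $\lambda\le\frac13$ in Theorem 3.2. Put
$$x=\lambda\sqrt r,\qquad\sigma=\sqrt r/(1-\lambda),\qquad H=\phi_0(\lambda)e^{-\lambda t},$$
and note that $\mu\sigma=x$. After $\delta_0$, the constants are chosen in the order $\omega_0$, $\Lambda_0$, $x_0$, the lower bound for $r$, and $C$.

Under the tilt $e^{\lambda Q_0}$, the variable $Q_0$ has mean $t$ and standard deviation of order $\sigma$. Its standardized characteristic function is bounded by $(1+c\xi^2)^{-1}$ and tends to the normal one as $r\to\infty$. So its standardized density is at least $\frac15$ on $[0,1]$. Therefore
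$$\mathbf P(Q_0\ge t)\ge\frac{cH}{\lambda\sigma}\qquad\text{if }x\ge1.\tag{6.6}$$

*Case 1: $x\ge x_0$, $\lambda\le\frac13$ and $\delta>\delta_0$.* By Proposition 4.1(d),
$$\mathbf P(Q\ge t)\le HW(\lambda)\le He^{-c\delta_0x^2}.$$
Since $\lambda\sigma\le\frac32x$, this is smaller than the bound in (6.6) for large $x_0$.

*Case 2: $x\ge x_0$, in situation (I) or (II).* Put $\omega=W(\lambda)\in(0,1)$. By Proposition 4.1(a) and the Schwarz–Pick lemma,
$$|W(z)-\omega|\le K(1-\omega)|\xi|/\mu\qquad\text{for }|\xi|\le c\mu.$$
Hence, for such $\xi$,
$$|\phi(z)-\omega\phi_0(z)|\le K(1-\omega)\frac{|\xi|}\mu\Big(1+\frac{|\xi|}\mu\Big)^5\phi_0(\lambda)\mathcal E(\xi).\tag{6.7}$$
We have $\int|\xi|^j\mathcal E(\xi)\,d\xi\le K\sigma^{-j-1}$ for $0\le j\le6$. So the right-hand side of (6.7), divided by $|z|\geq\lambda$, has integral over $\mathbb R$ at most
$$K(1-\omega)\frac{\phi_0(\lambda)}{\lambda\sigma x}.$$

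Suppose first that $\omega\le\omega_0\le\frac12$. By Proposition 4.1(b), inequality (6.7) extends to $|\xi|\le\frac1{10}$. Lemma 6.4 with $\Xi=\frac1{10}$, together with (6.6), gives
$$\mathbf P(Q\ge t)\le(K\omega_0+K/x)\,\mathbf P(Q_0\ge t).$$
Here $K$ does not depend on $\omega_0$. The factor is less than 1 when $\omega_0$ is small and $x_0$ is large.

Now suppose that $\omega>\omega_0$. By Proposition 4.1(c), $\Lambda\le\Lambda_0$ for an absolute constant $\Lambda_0$, and $\Lambda\le K(1-\omega)$. In situation (II) this gives $\delta\le4\Lambda_0/r\le\delta_0$. By Proposition 4.2, inequality (6.7) extends to $|\xi|\le\xi_1$.

Apply Lemma 6.4 with $\Xi=\xi_2$. Since $(s\delta)^2=\Lambda\delta/r\le\Lambda_0\delta$, the bound in Proposition 4.3 is at most $K\delta\phi_0(\lambda)$. So is the term $\xi_2^{-1}\int|\phi_0|$. Moreover,
$$\delta\le\frac\delta{1-\lambda}=\frac\Lambda{\lambda\sigma x}\le\frac{K(1-\omega)}{\lambda\sigma x}.$$
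By (6.6),
$$\mathbf P(Q\ge t)\le\big(\omega+K(1-\omega)/x\big)\,\mathbf P(Q_0\ge t),$$
and the factor is less than 1 for large $x_0$.

*Case 3: $x<x_0$.* Then $\lambda\le\frac13$ and $y\le x_0\sqrt r$. Let $v^2=r/2$ and $v_1^2=(r-L)/2$ be the variances of $Q_0$ and $Q$. Let $\bar\Phi$ and $\varphi$ be the standard normal tail and density. Let $A^\circ$ be $A$ with its diagonal replaced by zeros, so that $Q=m+\frac12\varepsilon^TA^\circ\varepsilon$ and $\|A^\circ\|\le1$.

Suppose first that $\delta>\delta_0$. By the Berry–Esseen theorem,
$$\mathbf P(Q_0\ge t)\ge\bar\Phi(y/v)-K/v\ge p_0:=\tfrac12\bar\Phi(2x_0).$$
If $v_1^2\le p_0y^2$, Chebyshev's inequality finishes the proof. Otherwise (C) gives $\mathbf P(Q\ge t)\le\bar\Phi(y/v_1)+K/v_1$, while
$$\bar\Phi(y/v)-\bar\Phi(y/v_1)\ge\varphi(p_0^{-1/2})\,\frac{\delta_0y}{2v_1}.$$
For large $C$ this exceeds $K/v+K/v_1$, as required.

It remains to treat $\delta\le\delta_0$. Here
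$$\bar\Phi(y/v)-\bar\Phi(y/v_1)\ge\varphi(2x_0)\,\frac{\delta y}{2v}.$$
Since $y\ge C/2$, it is enough to prove that
$$\big|\mathbf P(Q\ge t)-\mathbf P(Q_0\ge t)-\bar\Phi(y/v_1)+\bar\Phi(y/v)\big|\le K\delta/\sqrt r.\tag{6.8}$$
Apply (D) with $\Xi=\xi_2$. The comparison function has derivative at most $K/\sqrt r$, so the last term in (D) is at most $K\delta/\sqrt r$. It remains to bound
$$\int_{-\xi_2}^{\xi_2}|\phi(i\xi)-\phi_0(i\xi)-\chi(\xi)|\frac{d\xi}{|\xi|},\qquad\chi(\xi)=e^{i\xi m-\xi^2r/4}\big(e^{\xi^2L/4}-1\big).$$
The range $|\xi|\ge r^{-3/8}$ contributes at most $K\delta/r$. This follows from Propositions 4.2 and 4.3 with $\lambda=0$, and from $|\chi|\le\xi^2Le^{-\xi^2r/8}$.

For $|\xi|\le r^{-3/8}$, let $\phi^\circ$ be the Laplace transform of $m+\frac12g^TA^\circ g$. Replace the signs by normal variables one at a time, as in Lindeberg's method. We have $|\cos u-e^{-u^2/2}|\le u^4/8$ and $\sum_ka_{jk}^2\le a_{jj}$. Hence
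$$|\phi(i\xi)-\phi^\circ(i\xi)|\le\xi^4L .$$

Next, $\operatorname{tr}(A^\circ)^2=r-L$, and
$$|\operatorname{tr}(A^\circ)^k-\operatorname{tr}A^k|\le kL,\qquad k\ge3.$$
To see this, differentiate $\operatorname{tr}A_\theta^k$ along the segment $A_\theta$ from $A$ to $A^\circ$. There $\|A_\theta\|\le1$, and so $|(A_\theta^{k-1})_{jj}|\le(A_\theta^2)_{jj}\le a_{jj}$. Expanding the logarithms of the determinants, we obtain
$$\phi^\circ(i\xi)=\phi_0(i\xi)\,e^{\xi^2L/4+O(|\xi|^3L)},\qquad\phi_0(i\xi)=e^{i\xi m-\xi^2r/4+O(|\xi|^3r)}.$$
Consequently
$$|\phi(i\xi)-\phi_0(i\xi)-\chi(\xi)|\le\xi^4L+K\big(|\xi|^3L+|\xi|^5rL\big)e^{-\xi^2r/8}.$$
Divided by $|\xi|$ and integrated over $|\xi|\le r^{-3/8}$, this is at most $KLr^{-3/2}=K\delta/\sqrt r$. Thus (6.8) holds, and both theorems are proved.
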